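\documentclass[aps,prd,11pt,notitlepage,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb,slashed}

\begin{document}

\title{Complete renormalization of the gauge invariant composite fermionic field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this work we complete the renormalization of the local action for the gauge invariant composite fields $A^h_\mu$ and $\psi^h$ in linear covariant gauges. The existing proofs need infinitely many undetermined counterterms for the Stueckelberg field. We prove to all orders that, with a suitable infrared regulator, the model is multiplicatively renormalizable with a single factor $Z_h$ beyond those of ordinary QCD. The mixing between the gluon and quark masses, allowed by the earlier analysis, is absent. The nonlinear renormalization of the Stueckelberg field is generated by a Casimir operator of the gauge group, which we compute through three loops. At that order $Z_h$ first departs from the gauge dependent part of the quark wave function factor.
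\end{abstract}

\maketitle

\section{Introduction}

The infrared regime of QCD is often studied through the Green functions of gluons and quarks, which depend on the gauge. One way to control this dependence is to dress the fields with the gauge transformation $h$ that minimizes $\int A^2$ along the gauge orbit \cite{Zwanziger,Lavelle}. The dressed fields
\begin{equation}
B_\mu\equiv A^h_\mu=h^\dagger A_\mu h+\frac ig\,h^\dagger\partial_\mu h\,,\qquad \chi\equiv\psi^h=h^\dagger\psi
\label{dressed}
\end{equation}
are gauge invariant, and $B_\mu$ is transverse. They enter massive gluon models, the Gribov--Zwanziger theory and the non-Abelian Landau--Khalatnikov--Fradkin (LKF) transformations.

The construction becomes local if $h=e^{ig\xi}$ is treated as an auxiliary Stueckelberg field. Renormalizability to all orders was proved for $A^h_\mu$ in \cite{A2min} and for $\psi^h$ by Capri, Sorella and Terin \cite{CST}, who later included the Gribov horizon \cite{CST2}. It is also known that Green functions made only of dressed fields are those of the Landau gauge \cite{A2min,LKF}. The resulting LKF transformation of the quark propagator has been checked at two loops \cite{LKF2}, and the Abelian case was recently revisited in \cite{Choi}.

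These results leave three gaps. First, $\xi$ is renormalized by an undetermined power series $f_1^{ab}(\xi)$, so the number of independent counterterms is infinite. Second, its propagator $\alpha/p^4$ calls for an infrared regulator. Ref.~\cite{CST} sets the regulator aside, and that of \cite{Rxi} is stable only if infinitely many gauge parameters are introduced. Third, the counterterm of \cite{CST} mixes the gluon and quark masses, which was taken to suggest that the latter generates the former.

In the present work we close these gaps. We prove the following to all orders of perturbation theory.
\begin{enumerate}
\item[(i)] With the regulator of Sec.~\ref{action}, all Green functions of $A_\mu$, $\psi$, $A^h_\mu$, $\psi^h$ and $h$, mixed ones included, are multiplicatively renormalizable. Only one factor, $Z_h$, is not already present in ordinary QCD.
\item[(ii)] The gluon and quark masses do not mix.
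\item[(iii)] All functions of $h$ are renormalized by one and the same Casimir operator. This determines $f_1^{ab}(\xi)$.
\end{enumerate}
We then compute that operator through three loops, eq.~\eqref{gammaR}.

The new ingredient is a rigid $SU(N)\times SU(N)$ symmetry acting on $h$. We use it as is done for two-dimensional sigma models. The linear coordinates, the source for $h$ and the idea that operators of dimension zero renormalize according to irreducible representations come from that literature \cite{BZL,Bardeen,Friedan,Becchi}. The same symmetry occurs in pure gauge models without transverse gluons \cite{HataKugo}, where the anomalous dimension of the group element was studied at one loop \cite{Kikukawa}. To our knowledge, it has not been computed beyond that order in the full theory.

The action is constructed in Sec.~\ref{action} and its Ward identities are listed in Sec.~\ref{ward}. Section~\ref{renorm} proves (i)--(iii), Sec.~\ref{three} contains the three-loop calculation, and Sec.~\ref{concl} collects our conclusions. An independent check is summarized in the appendix.

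\section{Construction of the local action}
\label{action}

We take the group $SU(N)$, with $\mathrm{Tr}\,T^aT^b=\delta^{ab}/2$, and $n_f$ Dirac quarks. The covariant derivative is $D_\mu=\partial_\mu-igA_\mu$, acting by commutator on adjoint fields. We work in $d=4-2\epsilon$ Euclidean dimensions, where local changes of variables have unit Jacobian, and use the $\overline{\rm MS}$ scheme with scale $\nu$. Counterterms are then local and polynomial in the masses \cite{Collins}.

Regard the complex $N\times N$ matrices as a real vector space with scalar product $(X,Y)=2\,\mathrm{Re\,Tr}\,X^\dagger Y$. The matrices $t^a=iT^a$ are orthonormal. Instead of $\xi^a$ we use the coordinates
\begin{equation}
\varphi^a=(t^a,h)=g\xi^a+O(\xi^3)\,,
\end{equation}
which are linear in $h$. The function $h(\varphi)$ is a power series that does not contain $g$.

\subsection{Gauge-fixing and BRST symmetry}

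The BRST transformations are
\begin{gather}
sA_\mu=-D_\mu c\,,\qquad sc=-igc^2\,,\qquad s\psi=-igc\,\psi\,,\qquad sh=-igc\,h\,,\nonumber\\
s\bar c=b\,,\qquad sK=H\,,
\end{gather}
where $H$ and $K$ are matrix sources and $b$ is integrated along the imaginary axis. Apart from $\bar\psi$, all other fields and sources are invariant, and $sB_\mu=s\chi=0$. The complete action is $\Sigma=\Sigma_{\rm QCD}+\Sigma_h+\Sigma_{\rm vac}$, with
\begin{align}
\Sigma_{\rm QCD}&=\int\Big[\tfrac14F^a_{\mu\nu}F^a_{\mu\nu}+i\bar\psi\slashed D\psi-J_\psi\bar\psi\psi+b^a\partial_\mu A^a_\mu-\tfrac\alpha2b^ab^a\nonumber\\
&\qquad\quad+\hat\Omega^a_\mu\,sA^a_\mu+L^a\,sc^a+\bar U\,s\psi+(s\bar\psi)U\Big]\,,\\
\Sigma_h&=\int\Big[\hat{\mathcal J}^a_\mu B^a_\mu+\hat\Xi^a_\mu\big(D_\mu(B)\eta\big)^a+\bar V\chi+\bar\chi V+\tfrac J2B^a_\mu B^a_\mu+(\hat H,h)-(\hat K,sh)\Big]\,,\\
\Sigma_{\rm vac}&=\int\Big[\rho_1J^2+\rho_2JJ_\psi^2+\rho_3J_\psi^4+\rho_4(\partial_\mu J_\psi)^2\Big]\,.
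\end{align}
The hatted quantities are
\begin{gather}
\hat\Omega_\mu=\Omega_\mu+\partial_\mu\bar c\,,\qquad \hat{\mathcal J}_\mu=\mathcal J_\mu-\partial_\mu\tau\,,\qquad \hat\Xi_\mu=\Xi_\mu-\partial_\mu\bar\eta\,,\nonumber\\
\hat H=H-b^at^aM\,,\qquad \hat K=K-\bar c^at^aM\,.
\label{hats}
\end{gather}
The multiplier $\tau$ imposes $\partial_\mu B_\mu=0$, and $(\bar\eta,\eta)$ are its ghosts. The physical values of the sources $J,J_\psi$ and of the constant matrix $M$ are
\begin{equation}
J=m^2\,,\qquad J_\psi=m_\psi\,,\qquad M=\frac{\mu^2}{g}\,\mathbf 1\,.
\end{equation}

For $M=0$ and $H=0$ this is the model of \cite{CST}, together with the term $\rho_4$ needed for the two-point function of $\bar\psi\psi$. For $M\neq0$ the gauge condition involves $\partial_\mu A^a_\mu-\mu^2\varphi^a/g$. The propagators are therefore those of \cite{Rxi}, and in particular $\langle\xi\xi\rangle=\alpha/(p^2+\mu^2)^2$. They obey power counting with the dimensions
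\begin{equation}
\begin{array}{c|c|c|c|c|c|c}
\varphi,c,\eta&A,J_\psi&\psi&b,\bar c,\tau,\bar\eta,J,M&U,V&\Omega,\mathcal J,\Xi&L,H,K\\\hline
0&1&3/2&2&5/2&3&4
\end{array}
\end{equation}
Our regulator differs from that of \cite{Rxi} only in being linear in $h$ instead of $\xi$.

\subsection{Two exact reductions}
\label{reductions}

We shall need two consequences of the Faddeev--Popov identity. Both hold for arbitrary values of the bare parameters.

\emph{Reduction to the Landau gauge.} Keep only the sources $\mathcal J,\Xi,V,\bar V,J,J_\psi$ and those of $\tau,\eta,\bar\eta$. Change variables from $(A,\psi)$ to $(B,\chi)$. The fields $\varphi,b,c,\bar c$ then occur only in
\begin{equation}
s\int\bar c^a\Big[\partial_\mu A^a_\mu-(t^aM,h)-\tfrac\alpha2b^a\Big]\,,
\end{equation}
and they integrate to one at fixed $B$. What remains is Landau gauge QCD for $B,\chi,\tau,\eta,\bar\eta$, with a source $J$ for $B^2$. This holds for every $\alpha$ and $M$.

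\emph{Reduction to QCD in the gauge $\alpha$.} Set $\mathcal J,\Xi,V,\bar V,J,H,K,M$ to zero. Now $\varphi,\tau,\eta,\bar\eta$ integrate to one at fixed $A$. This stays true with a source $j$ for $\tau$, which only changes the constraint to $\partial_\mu B_\mu=j$. As $j$ varies, the classical field $\varphi$ takes arbitrary values while the classical field $\tau$ stays zero. Hence the one-particle irreducible functional $\Gamma$ at $\tau=\eta=\bar\eta=0$ is that of QCD, whatever $\varphi$ is.

Since $M=0$ here, this argument needs a different infrared regulator. We add a mass term proportional to $\varphi^a$ to the constraint and make the matching change in the $\eta$-ghost term, which leaves the integral equal to one. Counterterms are polynomial in the regulator mass, so their part independent of that mass is the same for both regulators.

\section{Ward identities}
\label{ward}

The following identities hold for $\Sigma$ and for the dimensionally regularized functional $\Gamma$.

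\subsection{The Slavnov--Taylor identity}

Since $\delta\Sigma/\delta K=-sh$ and $s\varphi^a=(t^a,sh)$, BRST invariance reads
\begin{equation}
\mathcal S_{\rm QCD}(\Sigma)+\int\Big[\Big(H,\frac{\delta\Sigma}{\delta K}\Big)-\Big(t^a,\frac{\delta\Sigma}{\delta K}\Big)\frac{\delta\Sigma}{\delta\varphi^a}\Big]=0\,.
\label{ST}
\end{equation}
Here $\mathcal S_{\rm QCD}$ is the usual Slavnov--Taylor operator for $A,c,\psi,\bar\psi,\bar c$ \cite{PS}. Its term $b\,\delta/\delta\bar c$ turns $H$ into $\hat H$ when \eqref{ST} is written in the hatted variables.

\subsection{The linear identities}

The equations of motion of $b,\bar c,\tau,\bar\eta$ state that $\Sigma-\int(b\,\partial A-\frac\alpha2b^2)$ depends on these fields only through \eqref{hats}. Moreover,
\begin{equation}
\Big(t^a,\frac{\delta\Sigma}{\delta H}\Big)=\varphi^a\,.
\label{linear}
\end{equation}

\subsection{The rigid $SU(N)\times SU(N)$ identity}

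For constant $u,v\in SU(N)$ the action is invariant under
\begin{equation}
(h,H,K,M)\to u\,(h,H,K,M)\,v^\dagger\,.
\end{equation}
The fields $A,\psi,c,\bar c,b$ and their sources rotate with $u$. The quantities $\tau,\eta,\bar\eta,\mathcal J,\Xi,V$ rotate with $v$, as do $B$ and $\chi$. The diagonal subgroup $u=v$ acts linearly on $\varphi$. A right rotation $\delta h=h\theta$, with $\theta=\theta^at^a$, is nonlinear in $\varphi$ but linear in $h=\delta\Sigma/\delta H$. It gives
\begin{equation}
\int\Big(t^a,\frac{\delta\Sigma}{\delta H}\,\theta\Big)\frac{\delta\Sigma}{\delta\varphi^a}+\mathcal R_\theta\Sigma=0\,,
\label{rigid}
\end{equation}
where $\mathcal R_\theta$ is the linear rotation of the remaining variables. The diagonal and right rotations generate the whole group.

\subsection{Quantum numbers and discrete symmetries}

The $c$-ghost number, the $\eta$-ghost number and the fermion number are conserved. Flavour symmetry, parity and charge conjugation also hold. Under the latter, $h,H,K,M$ go into their complex conjugates.

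\section{Renormalization}
\label{renorm}

Let $Z_g,Z_m,Z_A,Z_c,Z_\psi$ be the factors of QCD in the gauge $\alpha$, in the convention where $\bar c$ renormalizes like $b$. The first two are independent of $\alpha$. A superscript L denotes the value at $\alpha=0$. We define the bare quantities by
\begin{gather}
g_0=Z_gg\,,\quad J_{\psi0}=Z_mJ_\psi\,,\quad \alpha_0=Z_A\alpha\,,\quad A_0=Z_A^{1/2}A\,,\quad c_0=Z_c^{1/2}c\,,\quad\psi_0=Z_\psi^{1/2}\psi\,,\nonumber\\
\{b,\bar c,\Omega\}_0=Z_A^{-1/2}\{b,\bar c,\Omega\}\,,\quad L_0=Z_c^{-1/2}L\,,\quad U_0=Z_\psi^{-1/2}U\,,\nonumber\\
\{\tau,\bar\eta,\mathcal J,\Xi\}_0=(Z_A^{\rm L})^{-1/2}\{\tau,\bar\eta,\mathcal J,\Xi\}\,,\quad\eta_0=(Z_c^{\rm L})^{1/2}\eta\,,\quad V_0=(Z_\psi^{\rm L})^{-1/2}V\,,\nonumber\\
J_0=Z_JJ\,,\quad\varphi_0=Z_h^{1/2}\varphi\,,\quad\{H,K\}_0=Z_h^{-1/2}\{H,K\}\,,\quad M_0=Z_A^{1/2}Z_h^{-1/2}M\,.
\label{bare}
\end{gather}
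Barred spinors renormalize like unbarred ones, and powers of $\nu^\epsilon$ are understood. For any $Z_h$ and $Z_J$, the bare action obeys the identities of Sec.~\ref{ward} in the renormalized variables. We shall prove that \emph{$Z_h$, $Z_J$ and the contact terms $\rho_i$ can be chosen so that $\Gamma$ is finite to all orders.}

\subsection{The most general counterterm}

Suppose that $\Gamma$ is finite through $n-1$ loops, and let $\Delta$ be its pole part at $n$ loops. Then $\Delta$ is a local functional of dimension four, and $\Sigma+\lambda\Delta$ obeys the Ward identities to first order in $\lambda$ \cite{PS}.

\emph{Step 1: power counting.} By the linear identities, $\Delta$ depends on $b,\bar c,\tau,\bar\eta$ only through \eqref{hats}. The QCD factors are already included in \eqref{bare}. The second reduction therefore shows that every term of $\Delta$ contains at least one of
\begin{equation}
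\hat{\mathcal J}\,,\ \hat\Xi\,,\ V\,,\ \bar V\,,\ J\,,\ \hat H\,,\ \hat K\,,\ M\,.
\label{list}
\end{equation}
Each of these has dimension at least two, so $\Delta$ cannot contain $\hat\Omega,L,U$ or $\bar U$. Its dependence on $\hat H$ and $\hat K$ is
\begin{equation}
\int\big[(\hat H,\delta h)-(\hat K,\delta k)\big]\,.
\end{equation}
Here $\delta h$ is a power series in $\varphi$, with $(t^a,\delta h)=0$ by \eqref{linear}. The matrix $\delta k$ is linear in $c$, with coefficients that are power series in $\varphi$.

\emph{Step 2: the term $\delta h$.} Put $h_\lambda=h+\lambda\,\delta h$. The coefficient of $\hat H$ in \eqref{rigid} is
\begin{equation}
(t^a,h_\lambda\theta)\,\frac{\partial h_\lambda}{\partial\varphi^a}=h_\lambda\theta\,.
\end{equation}
Thus the surface $h_\lambda(\varphi)$ is tangent to the right action of $SU(N)$. It has the dimension of an orbit, so it is the orbit through $h_\lambda(0)$. Diagonal invariance and Schur's lemma give $h_\lambda(0)=(1+\lambda z)\mathbf 1$, and charge conjugation makes $z$ real. Since $(t^a,h_\lambda)=\varphi^a$, we find
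\begin{equation}
h_\lambda=(1+\lambda z)\,h\Big(\frac{\varphi}{1+\lambda z}\Big)\,,\qquad \delta h=z\Big(h-\varphi^a\frac{\partial h}{\partial\varphi^a}\Big)\,.
\end{equation}
In the bare action, $\hat H$ multiplies $Z_h^{-1/2}h(Z_h^{1/2}\varphi)$. Adding $z$ to $Z_h^{1/2}$ at $n$ loops therefore cancels $\delta h$. We make this choice, which preserves all the constraints on $\Delta$. With $\delta h=0$, eq.~\eqref{rigid} says that $\Delta$ is invariant under the classical $SU(N)\times SU(N)$ transformations.

\emph{Step 3: the term $\delta k$.} The coefficient of $\hat H$ in \eqref{ST} gives $\delta k=(t^a,\delta k)\,\partial h/\partial\varphi^a$. So $\delta k$ is tangent to the group and can be written as $w^{ab}(\varphi)\,c^bt^ah$. Right invariance makes $w^{ab}$ constant, and diagonal invariance makes it proportional to $\delta^{ab}$. Hence $\delta k=w\,sh$ for a number $w$.

The coefficient of $\hat K$ in \eqref{ST} requires the deformed transformation $s_\lambda h=(1+\lambda w)\,sh$ to be nilpotent. The transformation of $c$ is not deformed, because $\Delta$ does not contain $L$. Then
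\begin{equation}
0=s_\lambda(c\,h)=ig\lambda w\,c^2h\,,
\end{equation}
and $w=0$ since the group is non-Abelian.

\emph{Step 4: the invariant terms.} Now $\Delta$ contains no BRST source, and by ghost number it contains no $c$. The Slavnov--Taylor identity reduces to $s\Delta=0$. Write $\Delta$ in terms of $B$, $\chi$ and $\varphi$. Among these only $\varphi$ transforms, and $s\varphi^a$ is an invertible matrix times $c$. Therefore $\Delta$ is independent of $\varphi$.

The left $SU(N)$ then acts on $M$ alone, which excludes terms linear in $M$. Terms quadratic in $M$ are constants. Right invariance and the discrete symmetries leave
\begin{equation}
\Delta=\int\Big[a_1\hat{\mathcal J}^a_\mu B^a_\mu+a_2\hat\Xi^a_\mu\partial_\mu\eta^a+a_3f^{abc}\hat\Xi^a_\mu B^b_\mu\eta^c+a_4(\bar V\chi+\bar\chi V)+\frac{a_5}2JB^a_\mu B^a_\mu\Big]\,,
\label{Delta}
\end{equation}
up to contact terms that are absorbed by the $\rho_i$.

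\subsection{The renormalization factors}

Set $J=0$. By the first reduction and \eqref{bare}, the Green functions of $B,\chi,\eta,\bar\eta$ are those of renormalized Landau gauge QCD, so they are finite. Their poles at $n$ loops are given by tree graphs with one insertion of \eqref{Delta}. The functions $\langle BB\rangle$, $\langle\eta\bar\eta\rangle$, $\langle B\eta\bar\eta\rangle$ and $\langle\chi\bar\chi\rangle$ give in turn $a_1=a_2=a_3=a_4=0$. Finally, $a_5$ is absorbed by $Z_J$. This completes the induction.

The first reduction also shows that $Z_J$ is the factor of the Landau gauge operator $A^2$. That factor is known to be $Z_g(Z_A^{\rm L})^{-1/2}$ \cite{DVS}, by Ward identities that are unaffected by quarks. Thus $Z_h$ is the only new factor, which proves (i). The operators themselves renormalize as
\begin{equation}
B_0=(Z_A^{\rm L})^{1/2}[B]\,,\qquad\chi_0=(Z_\psi^{\rm L})^{1/2}[\chi]\,,\qquad h_0=Z_h^{1/2}[h]\,,
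\end{equation}
where square brackets denote finite operators. For the masses we obtain
\begin{equation}
m_0^2=Z_g(Z_A^{\rm L})^{-1/2}\,m^2\,,\qquad m_{\psi0}=Z_m\,m_\psi\,,\qquad\mu_0^2=Z_gZ_A^{1/2}Z_h^{-1/2}\,\mu^2\,.
\end{equation}

There is no mixing, which proves (ii). The term $a_{13}J_\psi^2B^2$ of \cite{CST} is compatible with the Ward identities used there. However, it contains none of the quantities \eqref{list}, so Step 1 gives $a_{13}=0$. Note also that the proof never used the representation of the quarks.

\subsection{The nonlinear renormalization of the Stueckelberg field}

Let $f$ be any function on the group, expanded around the identity. We claim that \emph{there is a Casimir operator $\mathcal Z=1+{\rm poles}$, independent of $f$, such that $(\mathcal Z^{-1}f)(h_0)$ is a finite operator.} By a Casimir operator we mean, at each loop order, a differential operator on the group that commutes with left and right translations.

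Suppose that $\mathcal Z$ is known through $n-1$ loops, and couple $(\mathcal Z^{-1}f)(h_0)$ to a source $Y$ of dimension four. By power counting, the new pole at $n$ loops has the form $\int Y\,(\mathcal Kf)(h)$. It is linear in $f$. A graph contracts finitely many legs of the insertion, so $\mathcal K$ is a differential operator.

Let $X_\theta$ be the vector field that generates right rotations. It commutes with the known part of $\mathcal Z$. Hence the linearized form of \eqref{rigid} maps the insertion of $f$ to that of $X_\theta f$. The term in which $\delta/\delta H$ acts on the insertion has no pole, since $YH$ has dimension eight. The pole of the identity is therefore
\begin{equation}
X_\theta\,\mathcal Kf=\mathcal K\,X_\theta f\,.
\end{equation}
The operator $\mathcal K$ also commutes with the linearly realized diagonal group. It is thus a Casimir operator, and subtracting it from $\mathcal Z^{-1}$ completes the induction. Multiple insertions need no further counterterms, since $Y^2$ has dimension eight.

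On the matrix $D^R(h)$ of an irreducible representation $R$, the operator $\mathcal Z$ is a number. So
\begin{equation}
D^R(h_0)=Z_R^{1/2}\,[D^R(h)]\,,
\end{equation}
with $Z_R=Z_h$ for the fundamental representation. If instead $f$ is the exponential coordinate $g_0\xi_0^a$, we obtain the renormalized Stueckelberg field
\begin{equation}
g\,\xi^a=\mathcal Z^{-1}\big(g_0\xi_0^a\big)\,.
\label{xi}
\end{equation}
This is the minimally subtracted field of \cite{CST}. Indeed, at the lowest order where two such fields differed, their difference would be a pure pole with finite tree-level Green functions, and hence zero. Equation \eqref{xi} therefore fixes the whole series $f_1^{ab}(\xi)$, which proves (iii).

\section{The anomalous dimension at three loops}
\label{three}

Let $a=g^2/16\pi^2$ and $\gamma_X=\nu^2\,d\ln Z_X/d\nu^2$. Let $C_R$ and $C_A=N$ be the quadratic Casimirs, and $T_F=1/2$. To find $\gamma_R$ we add a quark in the representation $R$ and omit its closed loops. In this section $T^a$ and $h$ are taken in that representation, and $m=m_\psi=0$. The gauge dependent part of the quark anomalous dimension is known \cite{LV,CFHV}:
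\begin{align}
\gamma_\psi-\gamma_\psi^{\rm L}=C_R\Big\{&\alpha a+C_A\Big(2\alpha+\frac{\alpha^2}4\Big)a^2-\frac{17}4C_AT_Fn_f\,\alpha a^3\nonumber\\
&+C_A^2\Big[\Big(\frac{263}{32}+\frac34\zeta_3\Big)\alpha+\Big(\frac{39}{32}+\frac38\zeta_3\Big)\alpha^2+\frac5{16}\alpha^3\Big]a^3\Big\}+O(a^4)\,.
\label{gammapsi}
\end{align}

\subsection{Reduction to two graphs}

Use $B$ and $\chi$ as variables, so that $\psi=h\chi$. Integration over $b,c,\bar c$ makes $h$ the solution of
\begin{equation}
\partial_\mu A_\mu^a-\mu^2\varphi^a/g=\omega^a\,,\qquad\overline{\omega^a(x)\omega^b(y)}=\alpha\,\delta^{ab}\delta(x-y)\,,
\label{noise}
\end{equation}
where $\omega$ is a Gaussian field independent of $B$ and $\chi$. The bar denotes the average over $\omega$. For bare fields,
\begin{equation}
\langle\psi(x)\bar\chi(y)\rangle=\big\langle\,\overline{h(x)}\;S(x,y;B)\big\rangle\,,
\end{equation}
where $S$ is the quark propagator in the field $B$.

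The factorized part is $\langle h\rangle\langle\chi\bar\chi\rangle$. In all other graphs, the cluster containing $h$ is joined to the quark line by gluons. If there is only one such gluon, the cluster is proportional to its momentum and is annihilated by the transverse propagator. The term of $\overline h$ linear in $B$ vanishes for the same reason. Since $\overline h-1$ starts at order $\alpha g^2$, the first non-factorized graphs have order $\alpha g^6$. They come from the term of order $\alpha g^4B^2$ in $\overline h$, with both gluons attached to the quark line.

Write their ultraviolet divergence as $r\,\alpha a^3C_RC_A^2\int dk^2/k^2$ times the tree propagator. The integral gives the pole $1/(3\epsilon)$. By Sec.~\ref{renorm}, $\psi$, $\chi$ and $h$ all renormalize multiplicatively. Hence
\begin{equation}
\gamma_R=\gamma_\psi-\gamma_\psi^{\rm L}+2r\,\alpha\,C_RC_A^2\,a^3+O(a^4)\,.
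\label{relation}
\end{equation}

The mass $\mu$ does not affect $r$, and we drop it. Expand $A_\mu=B_\mu+D_\mu\xi+\frac{ig}2[\xi,D_\mu\xi]+\dots$, where now $D_\mu=D_\mu(B)$. Let $\mathcal M=-\partial_\mu D_\mu=p^2-g\,p\cdot B^aT_A^a$, with $(T_A^a)_{bc}=-if^{abc}$. To second order in $\omega$, eq.~\eqref{noise} gives $\xi=\xi_1+\xi_2$ with
\begin{equation}
\xi_1=-\mathcal M^{-1}\omega\,,\qquad\mathcal M\,\xi_2=\frac{ig}2[\xi_1,\omega]-\frac{g^2}2\big[[B_\mu,\xi_1],\partial_\mu\xi_1\big]\,.
\label{xi2}
\end{equation}
The average of $[\xi_1,\omega]$ vanishes because $\mathcal M$ is symmetric. At order $\alpha$,
\begin{equation}
\overline h=1-\frac{\alpha g^2}2\,T^cT^d\,(\mathcal M^{-2})^{cd}(x,x)+ig\,\overline{\xi_2}\,.
\label{hbar}
\end{equation}
We call the contributions of the last two terms $r_1$ and $r_2$.

\subsection{Evaluation of the graphs}

We may set the external quark momentum to zero. Let the gluons have momenta $q_1,q_2$ and colours $a,b$. Define
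\begin{equation}
q_3=-q_1-q_2\,,\qquad y_i=q_i^2\,,\qquad q_{12}=q_1\cdot q_2\,,\qquad\Lambda=y_1y_2-q_{12}^2\,.
\end{equation}
The amputated quark line and the two gluon propagators give $g^2T^bT^a\,\mathcal N/(y_1^2y_2y_3)$, where
\begin{equation}
\mathcal N=-\tfrac14\,\mathrm{tr}\,\slashed q_3\slashed e_2\slashed q_1\slashed e_1=(q_1\cdot q_3)(e_1\cdot e_2)+(q_2\cdot e_1)(q_1\cdot e_2)
\end{equation}
and $e_i$ is projected transversely to $q_i$. Contraction of the gluon indices with $\delta_{\mu\nu}$ and with $q_{2\mu}q_{1\nu}$ gives, respectively,
\begin{equation}
\mathcal N_1=-2y_1-3q_{12}-\frac{q_{12}^2}{y_2}\,,\qquad\mathcal N_2=\frac{\Lambda\,(y_2+q_{12})}{y_2}\,.
\end{equation}

For a logarithmically divergent integrand, define $\mathcal P$ by
\begin{equation}
\int\frac{d^4q_1\,d^4q_2}{\pi^4}\,f=\mathcal P[f]\int\frac{dk^2}{k^2}\,.
\end{equation}
It is computed by fixing any one $y_i$ to $1$ and integrating over the remaining momentum with measure $d^4q/\pi^2$. All such integrals below converge. We need one angular average, for a unit vector $n$ and $q^2=y$:
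\begin{equation}
I(y)=\Big\langle\frac{2q\cdot n}{(q-n)^4}\Big\rangle=
\begin{cases}2y/(1-y)\,,&y<1\,,\\ 2/[y(y-1)]\,,&y>1\,.\end{cases}
\end{equation}
Elementary integration gives
\begin{equation}
\int_0^\infty dy\,I(y)\ln y=2\,,\qquad\int_0^\infty\frac{dy}y\,I(y)\ln y=-2\,.
\label{I}
\end{equation}

\emph{The first graph.} Let $x_0=(p-q_1)^2$, $x_1=p^2$, $x_2=(p+q_2)^2$, and let $\Phi=\int d^4p/(\pi^2x_0x_1x_2)$ be the one-loop triangle. The $B^2$ term of $\mathcal M^{-2}(x,x)$ contains the integral
\begin{equation}
\int\frac{d^4p}{\pi^2}\,\frac{p_\mu p_\nu}{x_0x_1x_2}\sum_{i=0}^2\frac1{x_i}=\frac12\delta_{\mu\nu}\Phi+q_{2\mu}q_{1\nu}\frac{\partial\Phi}{\partial y_3}+\text{longitudinal terms}\,,
\end{equation}
as one sees with Feynman parameters. The two Wick contractions have the total colour factor $T^cT^d\{T_A^a,T_A^b\}_{cd}T^bT^a=\frac14C_RC_A^2$. Differentiating the closed form of $\Phi$ \cite{UD} gives
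\begin{equation}
4\Lambda\frac{\partial\Phi}{\partial y_3}=2q_{12}\Phi-\mathcal L\,,\qquad
\mathcal L=2\ln y_3-\frac{y_3+y_1-y_2}{y_3}\ln y_1-\frac{y_3-y_1+y_2}{y_3}\ln y_2\,.
\end{equation}
Therefore
\begin{align}
r_1&=-\frac18\,\mathcal P\bigg[\frac{\frac12\mathcal N_1\Phi+\mathcal N_2\,\partial\Phi/\partial y_3}{y_1^2y_2y_3}\bigg]
=-\frac18\,\mathcal P\bigg[\frac{(y_2-y_1-y_3)\Phi}{2y_1^2y_2y_3}+\frac{(y_1-y_2-y_3)\mathcal L}{8y_1^2y_2^2y_3}\bigg]\nonumber\\
&=\frac1{16}\,\mathcal P\bigg[\frac\Phi{y_1y_2y_3}\bigg]+\frac1{64}\,\mathcal P\bigg[\frac{\mathcal L}{y_1^2y_2^2}\bigg]\,.
\end{align}
In the last step we dropped terms odd under $y_2\leftrightarrow y_3$ or under $y_1\leftrightarrow y_2$. The first integral is the two-loop propagator master integral, equal to $6\zeta_3$ \cite{CT}. Fixing $y_3=1$, the second is $-2\int dy\,I(y)\ln y/y=4$. Hence
\begin{equation}
r_1=\frac38\zeta_3+\frac1{16}\,.
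\end{equation}

\emph{The second graph.} At first order in $B$, a one-loop bubble gives
\begin{equation}
\overline{\xi_1^a\,\partial_\mu\xi_1^b}=\frac{\alpha g}{32\pi^2}\,f^{cba}\Big(\frac1\epsilon-\ln(-\partial^2)+{\rm const}\Big)B^c_\mu\,.
\end{equation}
The term of order $B^0$ vanishes. Inserting this in \eqref{xi2} and using $f^{eag}f^{hgb}f^{cba}=\frac12C_Af^{ehc}$, we obtain
\begin{equation}
ig\,\overline{\xi_2}=\frac{i\alpha g^2aC_A}8\,\frac1{-\partial^2}\Big[f^{abc}\,T^c\,B^a_\mu\ln(-\partial^2)B^b_\mu\Big]\,.
\end{equation}
The pole and the constant have dropped out, because $f^{abc}B^a_\mu B^b_\mu=0$. The two Wick contractions combine into $\ln(y_2/y_1)$, and $f^{abc}T^cT^bT^a=-\frac i2C_AC_R$. Thus
\begin{equation}
r_2=\frac1{16}\,\mathcal P\bigg[\frac{\mathcal N_1\ln(y_2/y_1)}{y_1^2y_2y_3^2}\bigg]
=-\frac3{16}\,\mathcal P\bigg[\frac{q_{12}\ln(y_2/y_1)}{y_1^2y_2y_3^2}\bigg]
=\frac3{32}\int_0^\infty dy\,I(y)\ln y=\frac3{16}\,.
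\end{equation}
Here we dropped the terms odd under $y_1\leftrightarrow y_2$ and then fixed $y_1=1$.

\subsection{The result}

Adding the two graphs gives $2r=\frac12+\frac34\zeta_3$. From \eqref{gammapsi} and \eqref{relation},
\begin{align}
\gamma_R=C_R\Big\{&\alpha a+C_A\Big(2\alpha+\frac{\alpha^2}4\Big)a^2-\frac{17}4C_AT_Fn_f\,\alpha a^3\nonumber\\
&+C_A^2\Big[\Big(\frac{279}{32}+\frac32\zeta_3\Big)\alpha+\Big(\frac{39}{32}+\frac38\zeta_3\Big)\alpha^2+\frac5{16}\alpha^3\Big]a^3\Big\}+O(a^4)\,.
\label{gammaR}
\end{align}
In QED, $h$ is independent of the dressed fields and $Z_\psi=Z_hZ_\psi^{\rm L}$ exactly. Equation \eqref{relation} shows that in QCD this relation holds through two loops and fails at three.

Since $\gamma_R$ is proportional to $C_R$, through three loops
\begin{equation}
\mathcal Z=\exp\Big(\frac{\ln Z_h}{2C_F}\,\hat C\Big)\,,
\end{equation}
where $\hat C$ is minus the Laplacian on the group and $C_F=(N^2-1)/2N$. Together with \eqref{xi}, this gives the nonlinear renormalization to all powers of $\xi$. For example, for $SU(2)$ at one loop,
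\begin{equation}
g_0\xi_0^a=g\xi^a\bigg[1-\frac{\alpha a}{4\epsilon}\,\frac{\varrho-\sin\varrho}{\varrho\sin^2(\varrho/2)}\bigg]\,,\qquad\varrho=g|\xi|\,.
\end{equation}

\section{Conclusions}
\label{concl}

We have shown that the local action for $A^h_\mu$ and $\psi^h$, including an infrared regulator, is renormalized to all orders by the factors of QCD and one further factor $Z_h$. The infinitely many free counterterms of \cite{CST} and the infinitely many gauge parameters of \cite{Rxi} are not needed. The quark mass does not generate the operator $A^h_\mu A^h_\mu$.

The result covers Green functions in which dressed and undressed fields appear together. These are the functions that occur in the non-Abelian LKF transformations. Their new ultraviolet input, eq.~\eqref{gammaR}, is now known through three loops, so all field, coupling and mass renormalizations of the model are known to that order.

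Our analysis is perturbative and does not address Gribov copies. We have not studied the limit $\mu\to0$ of Green functions with explicit factors of $h$. It would be interesting to know whether the invariant ones stay finite in that limit, as they do in two-dimensional sigma models \cite{Becchi}.

\appendix
\section{An independent check}

The term of \eqref{gammaR} linear in $\alpha$ can also be found without using \eqref{gammapsi} or the graphs of Sec.~\ref{three}. We summarize this second calculation, on which the main text does not rely.

By \eqref{hbar}, at order $\alpha$,
\begin{equation}
\langle D^R(h_0)\rangle=1-\frac12\alpha_0g_0^2C_R\int\frac{d^dk}{(2\pi)^d}\,G^2(k)\,[1+\delta(k)]\,,
\end{equation}
with the integral cut off in the infrared by $\mu$. Here $G$ is the Landau gauge ghost propagator, and $\delta$ is the correction to an insertion of $\bar\eta\eta$ at zero momentum. At $k^2=\nu^2$, the renormalized massless propagator is \cite{DOT}
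\begin{equation}
k^2G=1+C_Aa+\Big[\Big(\frac{1943}{192}-\frac{15}{16}\zeta_3\Big)C_A^2-\frac{95}{24}C_AT_Fn_f\Big]a^2\,.
\end{equation}
Squaring each ghost line of the self-energy graphs in turn, we find
\begin{equation}
\delta=\frac32C_Aa+\Big[\Big(\frac{223}{24}+\delta_X+\delta_Y\Big)C_A^2-\frac{10}3C_AT_Fn_f\Big]a^2\,.
\end{equation}
The crossed graph gives $\delta_X=\frac98\zeta_3-\frac9{16}$ and the three-gluon graph gives $\delta_Y=\frac94\zeta_3+\frac38$. Both were reduced with the triangle rule \cite{CT}.

By Taylor's theorem \cite{Taylor}, $\alpha_0g_0^2$ supplies the factor that renormalizes $G^2$. The finite combination $E=k^4G^2(1+\delta)$ is, to the required order in $\epsilon$,
\begin{equation}
E=1+\Big[\frac72+\Big(6-\frac34\zeta_2\Big)\epsilon\Big]C_Aa+\Big[\Big(\frac{1067}{32}+\frac32\zeta_3\Big)C_A^2-\frac{45}4C_AT_Fn_f\Big]a^2\,.
\end{equation}
Differentiating the ultraviolet part of the integral with respect to $\nu$ gives
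\begin{equation}
\frac{\gamma_R}{\alpha aC_R}\bigg|_{\alpha=0}=\frac{e^{\gamma_E\epsilon}}{\Gamma(2-\epsilon)}\,E+\Big[\kappa-\epsilon-(\epsilon a+\beta_0a^2)\frac\partial{\partial a}\Big]\phi(a,\epsilon)\,.
\end{equation}
Here $\phi$ is regular at $\epsilon=0$ and $\beta_0=\frac{11}3C_A-\frac43T_Fn_f$. The running of $\alpha a$ at $\alpha=0$ is given by
\begin{equation}
\kappa=-\frac32C_Aa-\Big(\frac{95}{24}C_A^2-\frac53C_AT_Fn_f\Big)a^2\,.
\end{equation}
Requiring $\gamma_R$ to be independent of $\epsilon$ fixes $\phi(a,0)=1+4C_Aa+\dots$. The right-hand side becomes
\begin{equation}
1+2C_Aa+\Big[\Big(\frac{279}{32}+\frac32\zeta_3\Big)C_A^2-\frac{17}4C_AT_Fn_f\Big]a^2\,,
\end{equation}
in agreement with \eqref{gammaR}.

\end{document}
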